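\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[The]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[Prym--Tyurin varieties]{Prym--Tyurin varieties of fixed exponent with theta divisors smooth in high codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every large dimension $g$ we find Prym--Tyurin varieties of exponent $60$ whose theta divisor has singular locus of codimension at least $cg$, where $c>0$ is an absolute constant. So the exponent does not bound this codimension, as it does for Jacobians and Prym varieties. We deduce that any presentation of these varieties by the criterion of Kanev, or by its extension due to Ortega, has exponent exponential in $g$.
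\end{abstract}

\maketitle

\section{Introduction}

Let $(P,\Xi)$ be a complex principally polarized abelian variety of dimension $g$. It is a Prym--Tyurin variety of exponent $q$ if there is an embedding $i:P\hookrightarrow JC$ in the Jacobian of a smooth connected projective curve with
\[
i^*\Theta\equiv q\,\Xi .
\]
Every $(P,\Xi)$ has such a presentation \cite{We}, but for the very general one the exponent grows at least exponentially with $g$ \cite{ES}. Varieties of fixed exponent and large dimension are therefore special, and one would like to see this in their theta divisors. The singular locus of $\Xi$ has codimension at most $4$ in a Jacobian and at most $6$ in a Prym variety (cf.~\cite{ACGH}, \cite{Mu}). Much of what is known about the Torelli and Schottky problems for these varieties rests on these singularities.

For higher exponent the basic result is due to Kanev \cite{K1}. Suppose that $P=\im(1-\gamma)$, where $\gamma$ comes from an effective symmetric correspondence without fixed points and
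\begin{equation}\label{quadratic}
(1-\gamma)(\gamma+q-1)=0 .
\end{equation}
Then $P$ is a Prym--Tyurin variety of exponent $q$, and for a suitable translate of $\Theta$
\begin{equation}\label{divisors}
i^*\Theta=q\,\Xi\qquad\text{as divisors.}
\end{equation}
Debarre \cite{De} deduced from Kanev's results that in this situation $\Sing\Xi$ has codimension at most $2q+2$ if it is not empty (see \cite[\S4]{Iz}). Ortega \cite{Or} proved \eqref{divisors} for a class of correspondences with fixed points. Izadi \cite[\S3]{Iz} points out that it is not clear whether \eqref{divisors} can be achieved for an arbitrary Prym--Tyurin variety.

We show that neither the equality \eqref{divisors} nor a bound on the codimension of $\Sing\Xi$ follows from the exponent. The empty set is given infinite codimension. We prove the following.

\begin{The}\label{main}
There is an integer $\kappa\geq1$ with the following property. For all $r\geq1$ and $g\geq\kappa r$ there is a Prym--Tyurin variety $(P,\Xi)$ of exponent $60$ and dimension $g$ such that $\End(P)=\Z$ and
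\[
\codim_P\Sing\Xi>r .
\]
\end{The}

Changing the curve does not restore \eqref{divisors}, unless the exponent becomes very large.

\begin{The}\label{gap}
Let $(P,\Xi)$ be as in Theorem \ref{main}, with $r=\lfloor g/\kappa\rfloor$. Suppose that $(P,\Xi)$ has a presentation of exponent $q$, for any curve, which satisfies \eqref{divisors}. Then $q$ is divisible by all primes $p\leq r/2$. In particular there is an absolute constant $c>0$ such that, for large $g$, every presentation of $(P,\Xi)$ by the criterion of Kanev or of Ortega has exponent at least $e^{cg}$.
\end{The}

\begin{Rmk}
We do not know whether $\Xi$ can be taken smooth in Theorem \ref{main}. We also leave open whether these varieties satisfy Kanev's criterion for some very large exponent.
\end{Rmk}

The varieties we use are not new. They are the Prym varieties of coverings with monodromy group $W(E_8)$, studied by Kanev \cite{K2} over $\PP^1$ and by Lange and Pauly \cite{LP} over an arbitrary curve. We let the base degenerate to a nodal curve in such a way that the Prym variety stays compact. Its theta function then becomes a contraction of tensors along the dual graph. For a graph modelled on a circuit that adds $r$ bits, these contractions approximate every symmetric multilinear form on $(\C^2)^r$, and Bertini's theorem applies. The use of tensor contractions and of a universal set of gates is borrowed from quantum computation. We were guided by Valiant's distinction \cite{Va} between general circuits and those computed by Pfaffians.

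\section{Subvarieties of the Jacobian of type $E_8$}

Let $\Lambda$ be the $E_8$ lattice, $R$ its set of $240$ roots and $W$ its Weyl group. We write $s_\alpha$ for the reflection in $\alpha\in R$. The lattice is unimodular, $W$ is transitive on $R$, and
\begin{equation}\label{sixty}
\sum_{\beta\in R}(x,\beta)\beta=60\,x\qquad(x\in\Lambda).
\end{equation}
Fix a Coxeter element $w$ of a subsystem $D_8\subset E_8$. Its characteristic polynomial is $(T^7+1)(T+1)$. Hence $w$ has order $14$, fixes no nonzero vector, and
\[
|\Lambda/(1-w)\Lambda|=4 .
\]
It is conjugate to $w^{-1}$, being a product of two involutions. It is also a product of commutators in $W$, because $\det w=1$.

By an \emph{$E_8$-cover} we shall mean a compact connected Riemann surface $X$, disjoint finite subsets $N$ and $B$, and a local system $\cL$ on $X\setminus(N\cup B)$ with fibre $\Lambda$ and structure group $W$, subject to two conditions. Put $U=X\setminus N$.

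\smallskip
\noindent a) The monodromy around each point of $N$ is conjugate to $w$.

\noindent b) The set $B$ consists of the ends of finitely many disjoint arcs, the \emph{slits}, which lie in a disc in $U$. On the complement of the slits in this disc $\cL$ is trivialized, and the monodromy around the two ends of each slit is a reflection $s_\alpha$. We then speak of an $\alpha$-slit. Every reflection occurs for at least two slits.
\smallskip

\noindent In particular the monodromy group is $W$. For a given $k=|N|$, such covers exist for every sufficiently large genus $g_X$ and every even $|B|\geq480$. Indeed $w^k$ is a product of commutators, so there is a local system on $U$ satisfying a). We cut it along the slits and glue it back by reflections.

Let $\pi:C\to X$ be the connected covering of degree $240$ given by the roots in $\cL$. Let $\cF=j_*\cL$, where $j:U\setminus B\hookrightarrow U$. On $U$ there are maps of sheaves
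\[
\iota:\cF\to\pi_*\Z,\quad x\mapsto\big((x,\beta)\big)_{\beta},\qquad\quad
u:\pi_*\Z\to\cF,\quad (n_\beta)\mapsto\sum n_\beta\beta ,
\]
and $u\iota=60$ by \eqref{sixty}. Put
\[
H=H^1_c(U,\cF),\qquad H'=H^1(U,\cF).
\]
Cup product and the form on $\Lambda$ give a pairing $E:H\times H'\to\Z$. For $e\in N$ let $K_e\simeq\Lambda/(1-w)\Lambda$ be the group $H^1$ of a small circle around $e$ with coefficients in $\cL$.

The next lemma extends to $N\neq\emptyset$ the computation of the polarization in \cite{K2} and \cite{LP}.

\begin{Lem}\label{lattice}
a) The group $H'$ is free, and $\iota$ embeds it as a primitive sublattice of $H^1(\pi^{-1}(U),\Z)$.

b) The pairing $E$ is perfect, and there is an exact sequence
\[
0\to H\to H'\to\bigoplus_{e\in N}K_e\to0 .
\]
The groups $K_e$ are mutually orthogonal for the induced form with values in $\Q/\Z$. Each of them is a symplectic plane $(\Z/2)^2$.
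\end{Lem}

\begin{proof}
a) Let $p$ be a prime. Since $\Lambda$ is unimodular and generated by roots, $\iota$ is injective modulo $p$ and $H^0(U,\cF/p)=(\Lambda/p)^W=0$. So $H'$ has no torsion. Let $\mathcal Q$ be the cokernel of $\cF/p\to\pi_*\F_p$. It is enough to show that $H^0(\pi_*\F_p)\to H^0(\mathcal Q)$ is onto. For then
\[
H'/p\hookrightarrow H^1(U,\cF/p)\hookrightarrow H^1(\pi^{-1}(U),\F_p)
\]
for all $p$.

We have $(\Lambda/p)^{s_\alpha}=\alpha^\perp/p$. Hence a section of $\mathcal Q$ is determined by its restriction to $U\setminus B$, which is a $W$-invariant class in $\F_p^R/\iota(\Lambda/p)$. Since the section extends over $B$, this class has a representative fixed by some reflection. All reflections are conjugate, so the same is true for each of them. Thus any representative $\varphi$ satisfies
\[
s_{\alpha_i}\varphi-\varphi=c_i\,\iota(\alpha_i),\qquad c_i\in\F_p,
\]
for the simple roots $\alpha_1,\dots,\alpha_8$. Choose $x\in\Lambda/p$ with $(x,\alpha_i)=c_i$ for all $i$. Then $\varphi+\iota(x)$ is $W$-invariant, as required.

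b) At a point of $B$ with monodromy $s_\alpha$, the stalks of $\cF$ and $R^1j_*\cL$ are $\alpha^\perp$ and $\Lambda/\Z\alpha$. These are dual lattices. Dualizing $0\to j_!\cL\to\cF\to\bigoplus_B\alpha^\perp\to0$ therefore gives $R\mathcal{H}om(\cF,\Z)\simeq\cF$. By Verdier duality $H'=\mathrm{Hom}(H,\Z)$. Duality also gives $H^2_c(U,\cF)=0$, because $H^0(U,\cF)=0$ and $H'$ is free. As $w$ has no invariants, the long exact sequence comparing $H_c^*$ and $H^*$ reduces to the one in the statement. In particular $H$ is free.

Let $x,y\in H'$ have images in $K_e$ and $K_{e'}$ with $e\neq e'$. Then $x$ vanishes near $N\setminus\{e\}$ and $y$ vanishes near $e$. So their product is defined in $H^2_c(U,\Z)$, and $E(x,y)\in\Z$. It follows that the alternating form is nondegenerate on each group $K_e$, which has order $4$.
\end{proof}

The map $\iota$ identifies $H_\Q$ with the image of $\iota u$ in $H^1(C,\Q)$. Now $\iota u$ is induced by the correspondence on $C\times_XC$ that has multiplicity $(\beta,\beta')$ at the pair of sheets $\beta,\beta'$. Hence $H$ is a Hodge structure of weight one. By \eqref{sixty} the intersection form of $C$ restricts to $60E$. Thus
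\[
A=H_\R/H
\]
is an abelian variety with a polarization $L$ of class $E$, and $K(L)=\bigoplus_{e\in N}K_e$. The Euler characteristic of $\cF$ gives
\begin{equation}\label{dimension}
\dim A=8(g_X-1)+4|N|+\tfrac12|B| .
\end{equation}
If $N=\emptyset$, Lemma \ref{lattice} says that $L$ is principal and that $A\to JC$ is injective. In this case we write $(P,\Xi)$ for $(A,L)$. It is a Prym--Tyurin variety of exponent $60$ for the curve $C$.

The $E_8$-covers of a given topological type form an irreducible algebraic family, parametrized by a Hurwitz space.

\begin{Lem}\label{generic}
The monodromy of this family is Zariski dense in $\mathrm{Sp}(H_\Q,E)$. Consequently a very general member has $\End(A)=\Z$, and its Hodge classes in each degree are the rational multiples of a power of $c_1(L)$.
\end{Lem}

\begin{proof}
A class $x\in H_\Q=H'_\Q$ is a torsor under $\cL_\Q$ on $U\setminus B$ whose monodromy around each point of $B$ is an affine reflection. We call its fixed hyperplane the mirror at that point.

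Let $a$ be an embedded arc in $U$ that joins two points of $B$ and meets $B$ nowhere else. Suppose that parallel transport along $a$ identifies the roots $\pm\alpha$ at its two ends. The two mirrors are then parallel, and their signed distance is a linear form $\delta_a(x)$. Around the boundary of a thin neighbourhood of $a$, the system $\cL$ has trivial monodromy, and the torsor has as monodromy a translation proportional to $\delta_a(x)\alpha$. So the Dehn twist about this circle preserves $\cL$, and after scaling $\delta_a$ it acts by
\[
T_a(x)=x+\delta_a(x)\,v_a .
\]
Here $v_a$ is the trivial torsor reglued along the circle by the translation $\alpha$. From this description, $\delta_{a'}(v_a)\neq0$ in each of the following two cases:
\begin{itemize}
\item $a$ and $a'$ have one common end and are otherwise disjoint;
\item $a$ and $a'$ meet only in one transverse crossing, where their roots are not orthogonal.
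\end{itemize}

Let $\mathcal A$ consist of the slits and of the following arcs. Each of them joins ends of two different slits and crosses no slit unless stated.
\begin{enumerate}
\item For two slits with the same reflection, an arc in the disc joining them.
\item For roots $\beta\neq\pm\alpha$, an arc in the disc from an $\alpha$-slit to an $s_\beta\alpha$-slit that crosses one $\beta$-slit once.
\item For each root $\alpha$ and each $\ell$ in a set of simple loops generating $\pi_1(U)$, an arc that starts at an $\alpha$-slit, follows $\ell$ outside the disc, and ends at an $\ell(\alpha)$-slit.
\end{enumerate}
By the two cases above, $\delta_a\neq0$ and $v_a\neq0$ for all $a\in\mathcal A$. Since $T_a$ is symplectic, $\delta_a$ is proportional to $E(\cdot,v_a)$. Moreover the graph on $\mathcal A$ in which $a,a'$ are joined when $E(v_a,v_{a'})\neq0$ is connected, because $R$ is irreducible.

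Suppose that $\delta_a(x)=0$ for all $a\in\mathcal A$. By the vanishing on the slits, the torsor is trivial on the disc minus the slits, and each slit has a single mirror. By (1) this mirror $M_\alpha$ depends only on $\pm\alpha$. By (2) and (3) an element of the affine monodromy group with linear part $\sigma$ sends $M_\alpha$ to $M_{\sigma\alpha}$. So a translation in this group preserves every $M_\alpha$ and is trivial. The group is thus finite and has a fixed point, which means that $x=0$. Hence the $v_a$ span $H_\Q$.

It follows that the Lie algebra generated by the maps $x\mapsto E(x,v_a)v_a$ acts irreducibly. An irreducible Lie algebra generated by maps of this form is the whole symplectic algebra \cite[Lemme 5.11]{Del}. The monodromy group contains a power of each $T_a$, so it is Zariski dense. Finally, on a very general member every Hodge class is invariant under a subgroup of finite index of the monodromy group. This gives the last assertion.
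\end{proof}

\section{The proof of the main theorem}

We call $(P_0,\Xi_0)$ a \emph{limit} of a family of $E_8$-covers with $N=\emptyset$ if it lies in the closure in $\mathcal A_g$ of the corresponding varieties $(P,\Xi)$. The main point is the following proposition.

\begin{Pro}\label{key}
There is an integer $\kappa_0\geq1$ with the following property. Let $r\geq1$ and $g_X,b\geq\kappa_0r$, with $b$ even. Then some family of $E_8$-covers with base of genus $g_X$, $N=\emptyset$ and $|B|=b$ has a limit $(P_0,\Xi_0)$ that contains a closed subvariety $Z$ of dimension $r$ disjoint from $\Sing\Xi_0$.
\end{Pro}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\kappa=10\kappa_0$. For $g\geq\kappa r$ take $g_X=\kappa_0r$ and $b=2(g-8g_X+8)\geq\kappa_0r$. Let $(P,\Xi)$ be a very general member of the family in Proposition \ref{key}. It is a Prym--Tyurin variety of exponent $60$. It has dimension $g$ by \eqref{dimension}, and $\End(P)=\Z$ by Lemma \ref{generic}.

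Suppose that $\Sing\Xi$ contains a subvariety of codimension $r$ in $P$. By Lemma \ref{generic} its class is $\lambda[\Xi]^r$ with $\lambda>0$. The relative Chow variety has countably many components, each proper over the base, and $P$ is very general. So this subvariety specializes to an effective cycle of class $\lambda[\Xi_0]^r$ supported on $\Sing\Xi_0$. Its intersection number with $Z$ is positive, although it is disjoint from $Z$. This is a contradiction.
\end{proof}

The limit will be assembled from smaller pieces. A \emph{block} of valence $k\in\{1,2,3\}$ is a very general $E_8$-cover of some topological type with $|N|=k$. Let $(A,L)$ be its polarized abelian variety. The order $4^k$ of $K(L)$ is less than $2^{2\dim A}$, so the class of $L$ is not divisible. By Lemma \ref{generic} it generates the N\'eron--Severi group. Hence
\begin{equation}\label{prime}
\text{every member of $|L|$ is reduced and irreducible.}
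\end{equation}
Recall that $H^0(A,L)$ is the unique irreducible representation of weight one of the theta group of $L$ \cite[Ch.~6]{BL}. By Lemma \ref{lattice} this group is the central product of the preimages of the $K_e$. Therefore
\[
H^0(A,L)^*=\bigotimes_{e\in N}Q_e,\qquad\dim Q_e=2,
\]
and $K_e$ acts on $\PP(Q_e)$ as a Klein four-group with no common fixed point. Evaluation at $z\in A$ gives a tensor
\[
t(z)\in\bigotimes_{e\in N}Q_e ,
\]
defined up to a nonzero scalar and zero exactly on the base locus of $|L|$. Up to scalars, $t$ is equivariant for $K(L)$.

Let $G$ be a connected graph whose vertices have valence at most $3$. At each vertex $v$ place a block $X_v$ of the same valence, and index its set $N_v$ by the half-edges at $v$. For each edge $\{e,\bar e\}$ identify the points $e$ and $\bar e$. This gives a nodal curve with dual graph $G$. Smooth each node by the equation $xy=\tau^{14}$. Since $w$ is conjugate to $w^{-1}$, the local systems glue to a local system on the smooth curve $X_\tau$. After joining the discs of the blocks by bands, we obtain an $E_8$-cover with $N=\emptyset$.

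\begin{Lem}\label{limit}
As $\tau\to0$, the varieties $(P_\tau,\Xi_\tau)$ converge in $\mathcal A_g$ to a variety $(P_0,\Xi_0)$. There are an isogeny $\mu:\prod_vA_v\to P_0$ and nondegenerate pairings $\eta_{e\bar e}:Q_e\otimes Q_{\bar e}\to\C$ such that, after a translation, $\mu^*\Xi_0$ has the equation
\begin{equation}\label{network}
\Big\langle\ \bigotimes_{\{e,\bar e\}}\eta_{e\bar e}\ ,\ \bigotimes_vt_v(z_v)\ \Big\rangle=0 .
\end{equation}
\end{Lem}

\begin{proof}
Gluing identifies $K_e$ with $K_{\bar e}$. Let $\Delta_{e\bar e}\subset K_e\oplus K_{\bar e}$ be the graph of this isomorphism. Since $w$ has no invariants, the Mayer--Vietoris sequence gives
\[
\bigoplus_vH_v\subset H_\tau\subset\bigoplus_vH'_v,\qquad
H_\tau\Big/\bigoplus_vH_v=\bigoplus_{\{e,\bar e\}}\Delta_{e\bar e}.
\]
The first inclusion is extension by zero, so the form $E$ restricts to the orthogonal sum of the $E_v$.

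Over a node of the base, an orbit of length $l$ of $w$ on $R$ contributes to the family $C_\tau$ the chart $x'y'=\tau^{14/l}$, where $x=x'^{\,l}$ and $y=y'^{\,l}$. So $C_\tau$ degenerates to a nodal curve with normalization $\coprod_vC_v$. The monodromy around $\tau=0$ is supported in the necks. It acts trivially on $\bigoplus H_v$, hence on $H_\tau$. Thus the period map of $H_\tau$ extends to $\tau=0$, where its value is a pure substructure of weight one of the limit mixed Hodge structure on $H^1(C_\tau)$. This substructure maps isomorphically onto $\bigoplus H_{v,\Q}$ in $\mathrm{Gr}^W_1=\bigoplus H^1(C_v,\Q)$. Therefore
\[
P_0=\Big(\prod_vA_v\Big)\Big/\bigoplus_{\{e,\bar e\}}\Delta_{e\bar e},
\]
and we may translate $\Xi_0$ so that $\mu^*\mathcal O(\Xi_0)=\boxtimes_vL_v$.

The divisor $\mu^*\Xi_0$ is invariant under $\ker\mu$. So its equation, an element of $\bigotimes_{\{e,\bar e\}}(Q_e\otimes Q_{\bar e})^*$, is a common eigenvector for the lifts of $\ker\mu$ to the theta group. The subgroup $\Delta_{e\bar e}$ is maximal isotropic in $K_e\oplus K_{\bar e}$. Its lifts act only on the factor $(Q_e\otimes Q_{\bar e})^*$, and they split it into four lines with distinct characters. Hence the equation is a pure tensor $\bigotimes\eta_{e\bar e}$ of eigenvectors. The kernel of $\eta_{e\bar e}$ in $Q_e$ is a proper subspace stable under $K_e$, so it is zero.
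\end{proof}

We now find which tensors can be obtained by such contractions. Fix one block of each valence. A \emph{fragment} is a connected graph with vertices of valence at most $3$, in which some half-edges are left free, with a copy of the fixed block at each vertex. Suppose given nondegenerate pairings on its edges. Each choice of points $z_v$ yields, by contraction, a tensor in the product of the $Q_e$ over the free half-edges. The \emph{values} of the fragment are the elements of the Zariski closure of the cone on these tensors. If fragments are joined along free half-edges, any contraction of their values is a value of the union. We say that a fragment is \emph{full} if every tensor is a value, whatever the pairings are.

\begin{Lem}\label{full}
There are full fragments with one, two and three free half-edges.
\end{Lem}

\begin{proof}
For the block of valence one, $t:A\dashrightarrow\PP^1$ is not constant. So this block is full.

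Consider a block of valence two or three and a half-edge $e$. We claim that for general $z$ the tensor $t(z)$ has rank two, as a matrix with rows indexed by a basis of $Q_e$. Otherwise a $2\times2$ minor of this matrix gives an identity $s_{00}s_{11}=s_{01}s_{10}$ between four linearly independent sections of $L$. This contradicts \eqref{prime}.

Now take a chain of three blocks of valence two. Choose bases and absorb the pairings into the blocks. The invertible tensors of the $i$-th block form an irreducible constructible set $\cM_i\subset\mathrm{PGL}_2$, stable under left multiplication by a Klein four-group. We must show that $\cM_1\cM_2\cM_3$ is dense.

Let $V\subset\mathrm{PGL}_2$ be closed and irreducible, and suppose that $\dim\overline{V\cM_i}=\dim V$. Then $Vm=\overline{V\cM_i}$ for all $m\in\cM_i$. So the stabilizer of $V$ for right multiplication contains $\cM_i\cM_i^{-1}$. This set is irreducible and contains the Klein group. Hence the identity component of the stabilizer has no fixed point on $\PP^1$. It must be $\mathrm{PGL}_2$, and so $V=\mathrm{PGL}_2$. Thus multiplication by $\cM_i$ raises the dimension of every proper $V$. Starting from $V=\{1\}$, we see that the chain is full.

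For three half-edges, attach such a chain to each half-edge of the block of valence three. The values of the resulting fragment $Y$ contain the $\mathrm{GL}_2^3$-orbit of a tensor of rank two in each factor. View a tensor as a pencil $x_0T_0+x_1T_1$ of $2\times2$ matrices. There are exactly two orbits of tensors of rank two in each factor (see for instance \cite{DVC}). One is dense, and consists of the pencils whose determinant has two distinct roots. The other contains the pencils $x_0I+x_1T$ with $T\neq0$ nilpotent.

In the first case $Y$ is full. In the second case join three copies of $Y$ in a triangle. Among the values of the triangle is the trilinear form
\[
\mathrm{tr}\big((x_0I+x_1T_1)(y_0I+y_1T_2)(z_0I+z_1T_3)\big),
\]
where
\[
T_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
T_2=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad
T_3=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\]
As a bilinear form in $x$ and $y$ it has the matrix
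\[
\begin{pmatrix}2z_0&-z_1\\z_1&z_0+z_1\end{pmatrix},
\]
whose determinant $2z_0^2+2z_0z_1+z_1^2$ has distinct roots. The values contain the whole orbit of this form, so the triangle is full.
\end{proof}

For $c=(c_0,\dots,c_r)\in\C^{r+1}$ let $\Phi_c\in(\C^2)^{\otimes r}$ be the symmetric tensor whose coordinate at $(x_1,\dots,x_r)\in\{0,1\}^r$ is $c_{x_1+\dots+x_r}$. The next lemma is the standard circuit of linear size for symmetric functions.

\begin{Lem}\label{circuit}
There is a connected graph with $O(r)$ vertices of valence at most $3$ and with $r$ free half-edges that has the following property. For every $c$ one can place tensors at its vertices whose contraction, for the standard pairing on $\C^2$, is $\Phi_c$.
\end{Lem}

\begin{proof}
Add the bits $x_1,\dots,x_r$ along a balanced binary tree. At level $i$ there are $O(r/2^i)$ additions, each using $O(i)$ Boolean gates with at most two inputs. So $O(r)$ gates compute the $\log_2r+O(1)$ binary digits of the sum. The $2^i$ indicator functions of the possible values of the first $i$ digits are obtained from those for $i-1$ digits with $O(2^i)$ further gates. Hence a circuit with $O(r)$ gates computes bits $y_0,\dots,y_r$ such that $y_j=1$ exactly when $\sum x_i=j$. Discard the gates that lead to no output. Since each output depends on all the inputs, the circuit is connected.

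Replace each gate by the indicator tensor of its graph. Where a bit is used several times, duplicate it with the indicator tensor of $x=x'=x''$. End the wire $y_j$ with the vector $(1,c_j)$. For given $x_1,\dots,x_r$ exactly one assignment of bits to the wires is consistent with the gates, and its weight is $c_{x_1+\dots+x_r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
In the graph of Lemma \ref{circuit} replace each vertex by a full fragment from Lemma \ref{full}. This gives a fragment $G'$ with $O(r)$ vertices and $r$ free half-edges. Attach to these half-edges blocks $X_1,\dots,X_r$ of valence one, and call $G$ the resulting graph. If $X_1,\dots,X_r$ are copies of the fixed block, the smoothing $X_\tau$ has genus and number of branch points at most $\kappa_0r$, for an absolute constant $\kappa_0$. We reach the prescribed $g_X$ and $b$ by taking for $X_1$ a block with more handles and more slits. Let $(P_0,\Xi_0)$ be the limit given by Lemma \ref{limit}.

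Let $z'$ denote a choice of points $z_v$ for the vertices of $G'$, and identify with $\C^2$ the space $Q_e$ of each $X_i$. The equation \eqref{network} of $\mu^*\Xi_0$ takes the form
\[
\Psi_{z'}\big(t_1(z_1),\dots,t_r(z_r)\big)=0,
\]
where $\Psi_{z'}$ is a multilinear form on $(\C^2)^r$. A full fragment has every tensor as a value, so the pairings on the edges adjacent to it can be absorbed into its value. By Lemma \ref{circuit}, the closure of the cone on the forms $\Psi_{z'}$ therefore contains every symmetric form $\Phi_c$.

By \eqref{prime} the pencil $|L_i|$ on $A_i$ has base locus of codimension two. Let $\Gamma_i\subset A_i$ be a smooth complete intersection curve that avoids it, and put $\Gamma=\Gamma_1\times\dots\times\Gamma_r$. The $t_i$ define a morphism $\Gamma\to(\PP^1)^r$. The forms $\Phi_c$ have no common zero on $(\PP^1)^r$, since they define the quotient map to $\PP^r$. By Bertini's theorem a general $\Phi_c$ cuts out a smooth divisor on $\Gamma$. As $\Gamma$ is projective, this is a Zariski open condition on multilinear forms. Hence it also holds for some $\Psi_{z'}$.

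For this $z'$ consider the finite morphism
\[
h:\Gamma\to P_0,\qquad h(z_1,\dots,z_r)=\mu(z_1,\dots,z_r,z').
\]
The divisor $h^*\Xi_0$ is smooth. So a local equation of $\Xi_0$ vanishes to order at most one at each point of $Z=h(\Gamma)$. Thus $Z$ has dimension $r$ and does not meet $\Sing\Xi_0$.
\end{proof}

\section{Applications}

{\bf Presentations by Kanev's criterion.} The equality \eqref{divisors} forces either singularities of small codimension or a highly divisible exponent.

\begin{Pro}\label{primes}
Let $(P,\Xi)$ be principally polarized of dimension $g\geq r$, with $\codim_P\Sing\Xi>r$. Let $i:P\to JC'$ be a homomorphism to a Jacobian such that $i^*\Theta=q\,\Xi$ as divisors, for some theta divisor $\Theta$ on $JC'$. Then every prime $p\leq r/2$ divides $q$.
\end{Pro}

\begin{proof}
We may assume $r\geq4$. The direct image of a normalized Poincar\'e bundle of degree $g_{C'}-1$ is represented by a map $\mathcal E_0\to\mathcal E_1$ of vector bundles on $JC'$. Its determinant defines $\Theta$, and $\ch\mathcal E_1-\ch\mathcal E_0=[\Theta]$ (cf.~\cite[Chs.~IV, VII, VIII]{ACGH}). The pullback to $P$ is a complex that is exact outside $\Xi$ and has Chern character $q\xi$, where $\xi=[\Xi]$.

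Let $Y\subset P$ be a general complete intersection of very ample divisors, of dimension $r$. It misses $\Sing\Xi$, so $D=Y\cap\Xi$ is smooth of dimension $r-1$. Let $\nu:D\hookrightarrow Y$ be the inclusion. The class of our complex on $Y$ is $\nu_*\mathcal U$ for some $\mathcal U\in K(D)$. By Grothendieck--Riemann--Roch,
\[
\nu_*\Big(\ch(\mathcal U)\,\frac{1-e^{-\xi}}{\xi}\Big)=q\xi=\nu_*(q).
\]
Let $2k<r-1$. By the Lefschetz theorems, $H^{2k}(D,\Z)=H^{2k}(P,\Z)$ and $\nu_*$ is injective on $H^{2k}(D,\Q)$. So in these degrees $\ch(\mathcal U)=q\xi/(1-e^{-\xi})$, that is
\[
k!\,\ch_k(\mathcal U)=\pm\, q\,B_k\,\xi^k ,
\]
where $B_k$ is the Bernoulli number. The left side is an integral class, and $\xi^k/k!$ is integral and not divisible. Hence $q\,B_k\,k!\in\Z$. If $2p\leq r$ we may take $k=p-1$. By the theorem of von Staudt and Clausen, $p$ divides the denominator of $B_{p-1}$. So $p$ divides $q$.
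\end{proof}

For $g=r=6$ this gives $6\mid q$, in agreement with the presentation of exponent $6$ of the general abelian sixfold in \cite{ADFIO}.

\begin{proof}[Proof of Theorem \ref{gap}]
The first assertion follows from Theorem \ref{main} and Proposition \ref{primes}. By Chebyshev's estimate, the product of the primes $p\leq r/2$ grows exponentially with $r$, hence with $g$. Finally, the criteria of Kanev \cite{K1} and of Ortega \cite[Theorem 1.1]{Or} both yield \eqref{divisors}.
\end{proof}

{\bf Correspondences with fixed points.} The varieties of Theorem \ref{main} satisfy all of Kanev's hypotheses except the absence of fixed points. To see this, choose a nonconstant map $X\to\PP^1$ and write
\[
C\times_{\PP^1}C=(C\times_XC)+D_1 .
\]
Let $D_2$ be the divisor supported on $C\times_XC$ with multiplicity $1-(\beta,\beta')$ at each pair of distinct sheets $\beta,\beta'$. Then $D_1+D_2$ is effective and symmetric, and it does not contain the diagonal $\Delta$. The correspondence that defines $\iota u$ is
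\[
\Delta+(C\times_XC)-D_2 ,
\]
and $C\times_{\PP^1}C$ acts as zero on $JC$. So the endomorphism $\gamma$ induced by $D_1+D_2$ satisfies $1-\gamma=\iota u$. Hence $P=\im(1-\gamma)$, and \eqref{quadratic} holds with $q=60$. Nevertheless, for $r\geq14$ Proposition \ref{primes} with $p=7$ shows that no translate of $\Theta$ cuts out $60\,\Xi$ on $P$. So a hypothesis on the fixed points, such as the one in \cite{Or}, is needed for \eqref{divisors} even when $P$ is already known to be a Prym--Tyurin variety.

\end{document}
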